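\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bc}{\mathbf c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pbal}{\bbP_N^{\mathrm{bal}}}
\newcommand{\Pspin}{\bbP_N^{\mathrm{spin}}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of logarithmic delocalization\\ for the six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Karrila, Manolescu and Oulamara proved that the six-vertex height function
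on the torus has logarithmic variance when $\mathbf a=\mathbf b=1$ and $1\le\bc\le2$.
We give a short proof of their theorem. It needs no Bethe ansatz, no crossing estimate under
unfavourable boundary conditions and no renormalization inequality for circuits. These are
replaced by two elementary inequalities for the correlation of a pair of vortices, which come
from the Lee--Yang property of the vertex weights and from reflection positivity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The six-vertex model began as a description of ice and, after Lieb computed its free energy
\cite{Lieb}, became a standard example of an integrable system. Its configurations are
gradients of integer-valued height functions. A basic question about such a random surface
is whether height differences stay bounded at large distances (\emph{localization}) or not
(\emph{delocalization}), and how fast they grow in the second case.

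For $\mathbf a=\mathbf b=1$, delocalization was first established at special values of $\bc$
\cite{Ken,DHLRR,GP} and on an interval ending at $\bc=2$ \cite{Lis21}. Two routes lead to
logarithmic variance on all of $[1,2]$. Duminil-Copin, Karrila, Manolescu and Oulamara
\cite{DKMO} start from a Bethe ansatz estimate of the free energy \cite{DKKMT}, and convert it
into circuit probabilities with a Russo--Seymour--Welsh (RSW) theory for level sets.
Glazman and Lammers \cite{GL}, working in planar domains, avoid integrability. They show by a
short percolation argument that the variance is unbounded. To obtain the rate, they extend
the RSW theory under mixed boundary conditions and the renormalization inequality of
\cite{GM}. Convergence of the full-plane state to the Gaussian free field has since been
shown for $\sqrt3\le\bc\le2$ \cite{DKLM}, and for $0<\bc\le2$ in the preprint \cite{OAI},
by much longer arguments which use integrability.

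On both routes, the heavy step is to control crossings against unfavourable boundary
conditions. The purpose of this paper is to remove that step.

\subsection{The model and the theorem on the torus}

Let $N$ be even. A six-vertex configuration orients the edges of the $N\times N$ torus so that
two arrows enter each vertex. A vertex has weight $\bc$ if these two arrows are opposite each
other, and weight $1$ otherwise. The configuration is \emph{balanced} if no net flux crosses
any row or column of faces. Let $\Pbal$ be the probability measure on balanced configurations
which is proportional to the product of the vertex weights.

We work on the dual lattice and label the faces by $\Z^2$, taken modulo $N$ on the torus.
The face $x$ is \emph{even} or \emph{odd} according to the parity of $x_1+x_2$.
A \emph{bond} joins two adjacent faces, and $d$ is the resulting graph distance.
A \emph{plaquette} is a unit square with four faces as corners; it represents a vertex.
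A \emph{height function} is an integer-valued function of the faces which is even on even
faces and changes by $\pm1$ along each bond. Balanced configurations are exactly the gradients
of height functions, and the weight of $h$ is
\[
W(h)=\bc^{\#\{\text{plaquettes in which $h$ is constant on each of the two diagonals}\}}.
\]

\begin{theorem}[Logarithmic variance on the torus; \cite{DKMO}]\label{thm:torus}
There exist $c,C>0$ such that, for all $\bc\in[1,2]$, all even $N$ and all faces $x,y$ with
$d(x,y)\ge2$,
\[
c\log d(x,y)\le \bbE_N^{\mathrm{bal}}\big[(h(x)-h(y))^2\big]\le C\log d(x,y).
\]
\end{theorem}

Throughout, $\bc\in[1,2]$. The positive constants $c,C$ may change from line to line, and do
not depend on $\bc$.

\subsection{The theorem in planar domains}

Joining diagonally adjacent even faces produces a rotated square lattice $\bbL$. Its edges
correspond to the plaquettes, and its cells to the odd faces. A \emph{circuit} is a simple
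cycle of $\bbL$, and a \emph{domain} $D$ is the closed region bounded by a circuit
$\partial D$. For $x$ even, set $\La_n(x)=\{y\in\mathbb R^2:|y-x|_1\le 2n\}$ and
$\La_n=\La_n(0)$. These are the boxes of $\bbL$.

Let $\bbP_D$ be the measure on height functions in $D$ vanishing on $\partial D$, with $W$
computed from the plaquettes contained in $D$. Write $Z_D$ for its partition function. For
even $x\in D$, put
\[
V(D,x)=\bbE_D[h(x)^2],\qquad w_n=V(\La_n,0).
\]

\begin{theorem}[Logarithmic variance in domains]\label{thm:domain}
For every domain $D$ and every even face $x$ in its interior,
$c\log d(x,\partial D)\le V(D,x)\le C\log d(x,\partial D)$.
\end{theorem}

\subsection{Main ideas of the proof}

A percolation representation gives the upper bounds, and shows as in \cite{GL} that $w_n$ is
unbounded. It also provides a limit $\mu$ for the gradient of $h$ under $\bbP_D$, as $D$
exhausts the plane. The problem is to pass from unbounded to logarithmic growth.

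Let $B_n=\{0,\dots,n-1\}^2$, let $\bar h(B)$ be the average of $h$ over $B$, and set
\[
a_n=\mu\big[(\bar h(B_n+(n,0))-\bar h(B_n))^2\big].
\]
This is the contribution of scale $n$ to the variance. Write $\nabla h(e)$ for the increment
along a bond $e$, in either direction. The distance between two bonds is the $\ell^\infty$
distance between their midpoints. The following statement is the new ingredient.

\begin{theorem}[Vortex estimates]\label{thm:vortex}
There is a non-increasing function $g:\{64,65,\dots\}\to[0,16]$ such that
\begin{align}
|\mu[\nabla h(e)\nabla h(e')]|&\le 2g(n)
 &&\text{for bonds $e,e'$ at distance at least $n$},\label{eq:cov}\\
g(64n)&\le C a_n^{1/4}\,g(n)&&\text{for even }n\ge64.\label{eq:drop}
\end{align}
\end{theorem}

If the variance at distance $n$ is a small multiple of $\log n$, then most smaller scales
contribute little, and \eqref{eq:drop} gives $g(n)\le n^{-6}$. By \eqref{eq:cov} the variance
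then stops growing, which is impossible.

The function $g$ measures the weight of two opposite \emph{vortices}, that is, of a source and
a sink of arrows. The height changes by $\pm2$ around a vortex, which forces a fluctuation at
every scale. Two reflections bound the weight of this fluctuation in terms of $a_n$ and of a
correlation of four vortices. The Lee--Yang property, which holds for $\bc\le2$, reduces four
vortices back to two. It also gives \eqref{eq:cov}.

We use without proof classical correlation inequalities, the Burton--Keane uniqueness argument
and the general RSW theorem of K\"ohler-Schindler and Tassion \cite{KST}. The last is applied
once, to an invariant measure, and the estimates it gives are compatible with localization.

\paragraph{Origin of the tools.}
The percolation representation is due to \cite{GP,Lis22,RS}, and its FKG inequality to
\cite{GL}. Section~\ref{sec:unbounded} is the argument of \cite{GP,GL} with circuits on a
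triangular lattice. Lemma~\ref{lem:logconcave} rests on log-concavity as in \cite{She}, and
the exploration of nested circuits is as in \cite{GM,DKMO}. Proofs of all these are included.
Lemma~\ref{lem:triangle} belongs to the Lee--Yang theory of \cite{Asano,COSW}. For the
six-vertex model, related facts appear in work on approximate counting \cite{CLL,CL}, and
\eqref{eq:four} is a relative of Newman's inequality \cite{New}. Reflection positivity
\cite{FILS} is also used for this model in \cite{DKLM}. Inequality \eqref{eq:drop} was
suggested by the uncertainty principle of \cite{PS} and by the links between heights and dual
spin correlations in \cite{AHPS,EL}. To our knowledge, Theorem~\ref{thm:vortex} and its use in
place of renormalization are new.

\subsection*{Organization of the paper}
Section~\ref{sec:basic} collects monotonicity properties, and Section~\ref{sec:cross} the
crossing estimates. Theorem~\ref{thm:vortex} is proved in Section~\ref{sec:vortex}.
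Theorems~\ref{thm:torus} and~\ref{thm:domain} are proved in Section~\ref{sec:variance}.

\section{Basic properties}\label{sec:basic}

\subsection{Monotonicity of heights}

The weight $W(h)$ is proportional to the product of $\bc^{-|h(x)-h(y)|/2}$ over the diagonals
$xy$ of the plaquettes. Since $\bc\ge1$, we have $W(h)W(h')\le W(h\vee h')W(h\wedge h')$.
The four functions theorem \cite{AD} then gives, for finite sets $\cA,\cB$ of height functions,
\begin{equation}\label{eq:AD}
W(\cA)\,W(\cB)\le W(\cA\vee\cB)\,W(\cA\wedge\cB),
\end{equation}
where $\cA\vee\cB=\{h\vee h':h\in\cA,\,h'\in\cB\}$, and similarly for $\wedge$. In particular
$h$ is positively associated under $\bbP_D$. Moreover, for the measures proportional to $W$,
\begin{equation}\label{eq:Holley}
\cA\vee\cB\subset\cA,\ \ \cA\wedge\cB\subset\cB
\quad\Longrightarrow\quad\text{the measure on $\cA$ dominates that on $\cB$.}
\end{equation}

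\begin{lemma}\label{lem:logconcave}
Let $x,y$ be even, $X=h(x)-h(y)$ and $t\ge0$. Under $\Pbal$ or $\bbP_D$,
\[
\bbE[X^2]\le C(1+t)^2/\,\bbP[|X|\le t]^2 .
\]
\end{lemma}

\begin{proof}
Let $p_k=\bbP[X=2k]$. For $k\le l$, apply \eqref{eq:AD} to the sets on which $(h(y),h(x))$
equals $(2,2k)$ and $(0,2l+2)$. (In a domain, allow any even constant on $\partial D$.)
This gives $p_{k-1}p_{l+1}\le p_kp_l$. The sequence is thus symmetric and log-concave, so $p_0$
is its largest term and $p_k\le1/(2|k|+1)$. For $k_0=\lceil1/p_0\rceil$ we get
$p_{k_0}\le p_0/2$, hence $p_k\le p_02^{-\lfloor|k|/k_0\rfloor}$ and $\bbE[X^2]\le C/p_0^2$.
Finally, $\bbP[|X|\le t]\le(1+t)p_0$.
\end{proof}

\subsection{The percolation representation}

Give a face the spin $+$ if its height is $0$ or $1$ modulo $4$, and the spin $-$ otherwise.
Call a diagonal \emph{flat} if its two spins agree. A plaquette with even diagonal $e$ and odd
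diagonal $e^*$ has weight
\begin{equation}\label{eq:split}
\one_{e\text{ flat}}
+\big((\bc-1)\one_{e\text{ flat}}+\one_{e\text{ not flat}}\big)\one_{e^*\text{ flat}}.
\end{equation}
Let $\Pspin$ be the measure on all spin configurations of the torus with these weights. Spins
determine increments $\pm1$ along the bonds, and these sum to zero around each plaquette of
non-zero weight. Conditioning them to sum to zero around the torus gives $\Pbal$.

Expand the product of the weights \eqref{eq:split}, and call $e$ \emph{open} when the first
term is chosen. In a domain, the edges of $\partial D$ are also declared open. Let $\omega$ be
the set of open edges, $\sigma$ the even spins, and $E(\sigma)$ the set of flat edges of
$\bbL$. The height is constant along open paths. Given $(\sigma,\omega)$, the odd spins are
independent fair signs on the clusters of the dual configuration $\omega^*$. Summing over them
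gives a factor $2^{k(\omega^*)}$, where $k$ counts clusters.

By Euler's formula, $k(\omega^*)-k(\omega)-|\omega|$ is constant in a domain. Under $\bbP_D$,
the pair $(\sigma,\omega)$ therefore has weight
\begin{equation}\label{eq:nu}
\one_{\omega\subset E(\sigma)}\,(\bc-1)^{|E(\sigma)\setminus\omega|}\,2^{k(\omega)+|\omega|},
\end{equation}
restricted to $\partial D\subset\omega^+$. Here $\omega^\pm$ is the set of open edges whose
spins are $\pm$. On the torus, let $\nu_N$ be the probability measure with weights
\eqref{eq:nu}. There, Euler's formula has one more term: the rank, between $0$ and $2$, of the
homology classes of the cycles of $\omega$. Hence, as laws of $(\sigma,\omega)$,
\begin{equation}\label{eq:factor4}
\tfrac14\nu_N\le\Pspin\le4\nu_N.
\end{equation}

\subsection{Markov property and positive association}

The first term of \eqref{eq:split} does not involve the odd spins. Also, once $\partial D$ is
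open, the inside of $D$ affects neither balance nor the rank above. This gives the
\emph{Markov property}. Under $\Pbal$, or $\bbP_{D'}$ with $D'\supset D$, conditionally on
$\partial D\subset\omega$ and on everything outside $D$, the function $h-h(\partial D)$ has law
$\bbP_D$. The same holds for $(\sigma,\omega)$ under $\nu_N$, given
$\partial D\subset\omega^+$. As usual, it applies to an outermost circuit, since this is
determined from the outside.

Call a function of $(\sigma,\omega)$ \emph{increasing} if it increases with $\sigma$ and
$\omega^+$ and decreases with $\omega^-$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[FKG inequality]\label{lem:FKG}
On any finite graph and for any set $\gamma$ of edges, increasing functions are positively
correlated under the measure \eqref{eq:nu} conditioned on $\gamma\subset\omega^+$.
\end{lemma}

Let $A$ be an increasing event determined in $D$. Conditioning on $\partial D\subset\omega^+$,
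we find, for $D'\supset D$ and $N$ large,
\begin{equation}\label{eq:CBC}
\bbP_D[A]\ge\bbP_{D'}[A]\qquad\text{and}\qquad\bbP_D[A]\ge\nu_N[A].
\end{equation}

\section{Crossing estimates}\label{sec:cross}

\subsection{Circuits on the torus}

Let $\mathcal C(m,n)$ be the event that an open path crosses $[-m,m]\times[-n,n]$ from left to
right.

\begin{theorem}[{\cite[Theorem 1]{KST}}]\label{thm:KST}
For each $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ with the
following property. If a bond percolation measure $P$ on the square lattice is positively
associated and invariant under the lattice symmetries, then
$P[\mathcal C(\rho n,n)]\ge\psi_\rho(P[\mathcal C(n,\rho n)])$ for all $n\ge1$.
\end{theorem}

Assume that $N\ge1000$, and extend configurations on the torus periodically to the plane.
Let $\cO_n(x)$ be the event that a circuit of $\omega^+$ bounds a domain $D$ with
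$\La_n(x)\subset D\subset\La_{2n-1}(x)$.

\begin{lemma}\label{lem:cross}
Let $n\ge1$, and let $x,y\in\Z^2$ be even with $|x-y|_1\le1000n$. Under $\nu_N$, each of the
following events has probability at least $c$: a given edge lies in $\omega^+$; the event
$\cO_n(x)$; a path of $\omega^+$ joins $\La_n(x)$ to $\La_n(y)$. Moreover,
\begin{equation}\label{eq:bal}
\Pbal[A]\ge c\,\nu_N[A]\qquad\text{for every increasing event }A.
\end{equation}
\end{lemma}

\begin{proof}
Under $\Pspin$, define $\omega'$ on the odd diagonals by exchanging the roles of even and odd.
It has the law of a translate of $\omega$. Condition on all spins. If a plaquette has just one
flat diagonal, that diagonal is open. If it has two, each is open with probability
$1/\bc\ge1/2$. We can thus couple the two configurations so that $\omega^*\subset\omega'$.

By planar duality, $\omega$ crosses an $(m+1)\times m$ rectangle of $\bbL$ lengthwise with
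probability at least $1/2$, for every $m\ge0$. By spin flip symmetry and \eqref{eq:factor4},
$\omega^+$ does so with $\nu_N$-probability at least $1/16$. Lemma~\ref{lem:FKG} lets us apply
Theorem~\ref{thm:KST} to $\omega^+$. The first claim follows by intersecting a bounded number
of crossing events.

Now take $n=\lfloor N/100\rfloor$. Let $F$ be the event that $\cO_n(0)$ occurs and that
$\omega^+$ joins $\La_n$ to its translates by $(N,0)$ and $(0,N)$. On $F$, open paths join the
circuit to its own two translates, so the configuration is balanced. Therefore
$\Pbal[A]\ge\Pspin[A\cap F]\ge\frac14\nu_N[A]\,\nu_N[F]$.
\end{proof}

\subsection{The full-plane measure}

By \eqref{eq:CBC}, the law of $(\sigma,\omega)$ under $\bbP_D$ converges as $D$ exhausts the
plane. The limit $\mu$ does not depend on the exhaustion, so it is invariant under the
symmetries of $\bbL$. It is mixing. Indeed, let $A,B$ be increasing events determined in
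$\La_n$. For a distant translate $B'$ of $B$, Lemma~\ref{lem:FKG} and the Markov property give
\[
\mu[A]\mu[B]\le\mu[A\cap B']\le\bbP_{\La_n}[A]\,\bbP_{\La_n}[B],
\]
and the right side tends to the left side as $n\to\infty$.

Since $\mu[\cO_n(0)]\ge c$ for all $n$, ergodicity shows that almost surely every finite set is
enclosed by a circuit of $\omega^+$. The clusters of $\omega^*$ are therefore finite. Give them
independent fair signs. This extends $\mu$ to a mixing measure on all spins, which is still the
local limit of $\bbP_D$. In particular, $\mu$ determines the gradient of $h$.

\section{From vortices to height fluctuations}\label{sec:vortex}

This section proves Theorem~\ref{thm:vortex}. Of the previous sections it uses only the
convergence of $\bbP_D$ to $\mu$.

\subsection{A triangle inequality}

The bonds cut a domain $D$ into \emph{tiles}: plaquettes, and triangles along $\partial D$.
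A \emph{slot} is a tile together with one of its bonds, so each bond has two slots.
A \emph{labelling} gives each slot a sign, which we read as the increment along the bond when
going counterclockwise around the tile. A tile has weight $0$ unless its signs sum to zero.
Otherwise it has weight $\bc$ if it is a plaquette with alternating signs, and weight $1$ if
not. The weight of a labelling is the product over the tiles.

A bond is a positive (negative) \emph{vortex} if both its slots are $+$ (both $-$). Labellings
of non-zero weight without vortices are exactly the height functions counted by $Z_D$.

A \emph{pattern} $A$ is a finite list of signed vortices, together with a condition on the
increments along finitely many other bonds. Let $Z_D(A)$ be the total weight of the labellings
which have exactly these vortices and satisfy the condition. Write $Z_D(e,e')$ for a positive
vortex at $e$ and a negative one at $e'$. Reversing all signs shows that this is symmetric in
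$e$ and $e'$.

\begin{lemma}\label{lem:triangle}
Fix a set $S$ of bonds and forbid vortices outside $S$. Prescribe the signs of all slots of $S$
except four, numbered $1$ to $4$. Suppose that half of the prescribed signs are $+$.
Let $q_{ij}$ be the total weight of the labellings in which $i$ and $j$ are $+$ and the other
two free slots are $-$. Then
\[
\sqrt{q_{12}q_{34}}\le\sqrt{q_{13}q_{24}}+\sqrt{q_{14}q_{23}}.
\]
\end{lemma}

\begin{proof}
Call a polynomial \emph{stable} if it is identically zero, or has no zero with all variables in
the open upper half-plane. Stability is preserved by products, by identifying variables, by
differentiation (Gauss--Lucas) and by fixing a variable at a real value (Hurwitz).

Attach a variable to each slot, and record a labelling by the product of the variables of its
$+$ slots. A triangle contributes $z_1+z_2$, which is stable. A plaquette contributes
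$p=\bc(z_1z_3+z_2z_4)+(z_1+z_3)(z_2+z_4)$, and
\[
4p=\tfrac{2+\bc}2(z_1+z_2+z_3+z_4)^2-\tfrac{2-\bc}2(z_1-z_2+z_3-z_4)^2
-\bc(z_1-z_3)^2-\bc(z_2-z_4)^2 .
\]
As $\bc\le2$, only one square has a positive coefficient. Suppose that $p(u+iv)=0$, with $u,v$
real and all $v_j>0$. Then $p(u)=p(v)>0$, and $u,v$ are orthogonal for $p$. So $p$ is positive
definite on a plane, which is impossible. Hence $p$ is stable.

Multiply the polynomials of all tiles. For each bond outside $S$, identify its two variables
and take the derivative at $0$. This keeps the labellings with exactly one $+$ on that bond.
For each prescribed slot, take the value or the derivative at $0$. Since half of all slots are
$+$, what remains is $\sum_{i<j}q_{ij}z_iz_j$, and this polynomial is stable.

Set $z_3=t>0$ and $z_4=1$ to get a stable real polynomial
$\alpha+\beta z_1+\gamma z_2+\delta z_1z_2$. We must have $\alpha\delta\le\beta\gamma$, since
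otherwise $z_1=i$ would give a root $z_2$ with imaginary part
$(\alpha\delta-\beta\gamma)/(\gamma^2+\delta^2)>0$. In other words,
\[
q_{12}q_{34}\,t\le(q_{13}t+q_{14})(q_{23}t+q_{24}).
\]
Divide by $t$ and take the infimum over $t>0$.
\end{proof}

\begin{corollary}
For distinct bonds $e,e'$,
\begin{equation}\label{eq:two}
|\bbE_D[\nabla h(e)\nabla h(e')]|\le2Z_D(e,e')/Z_D.
\end{equation}
If $A$ consists of positive vortices at $e_1,e_2$ and negative vortices at $e_3,e_4$, then
\begin{equation}\label{eq:four}
Z_D(A)/Z_D\le64\max_{i\le2<j}\big(Z_D(e_i,e_j)/Z_D\big)^2 .
\end{equation}
\end{corollary}

\begin{proof}
Let $1,3$ be the slots of $e$, and $2,4$ those of $e'$. Reversing all signs gives
$q_{12}=q_{34}$, $q_{14}=q_{23}$ and $q_{13}=q_{24}=Z_D(e,e')$. The lemma holds for any
numbering of the slots, so $|q_{12}-q_{14}|\le q_{13}$. The left side of \eqref{eq:two} is
$2|q_{12}-q_{14}|/Z_D$.

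For \eqref{eq:four}, consider the most likely of the $16$ values of the increments along
$e_1,\dots,e_4$ under $\bbP_D$. It gives each of these bonds one $+$ slot and one $-$ slot.
Prescribe the $+$ slots of $e_1,e_2$ and the $-$ slots of $e_3,e_4$, and let $i$ be the free
slot of $e_i$. Then $q_{12}=Z_D(A)$ and $q_{34}\ge Z_D/16$. Each of the other four coefficients
is at most some $Z_D(e_i,e_j)$ with $i\le2<j$.
\end{proof}

\subsection{Reflection positivity}

A \emph{mirror} is a line $x_1=k$, $x_2=k$ or $x_1\pm x_2=2k$, with $k\in\Z$. The reflection
$\theta$ in a mirror preserves $\bbL$. It acts on patterns by transporting increments, and so
it reverses the sign of a vortex. We write $AB$ for the superposition of patterns $A$ and $B$.

Suppose that a mirror cuts $D$ in two, and that $D$ is symmetric near the mirror. Let $D^+$ and
$D^-$ be obtained by joining each half to its own reflection. If $A$ and $B$ lie strictly on
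the two respective sides, then
\begin{equation}\label{eq:CS}
Z_D(AB)^2\le Z_{D^+}(A\,\theta A)\;Z_{D^-}(B\,\theta B).
\end{equation}
For a horizontal or vertical mirror, write $Z_D(AB)=\sum_s\psi_+(s)\psi_-(s)$. Here $s$ lists
the increments along the mirror, and $\psi_\pm$ are the weights of the two halves. Then
\eqref{eq:CS} is the Cauchy--Schwarz inequality. A diagonal mirror cuts plaquettes along their
even diagonals. Each half of such a plaquette carries two increments, read from one end of the
diagonal to the other. In the order ${++},{--},{+-},{-+}$, the two halves interact through
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix}\oplus\begin{pmatrix}\bc&1\\1&\bc\end{pmatrix}.
\]
This matrix is positive semi-definite because $\bc\ge1$, so Cauchy--Schwarz applies again.

No finite domain is symmetric in all mirrors. We use instead octagons which nearly maximize a
penalized partition function. As in the classical proof of Gaussian domination, reflecting a
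maximizer produces another one.

Let $n_1,\dots,n_8$ be the unit vectors along the axes and the diagonals. For $R$ a large
integer and $r\in\mathbb R^8$ with Euclidean norm $|r|\le R/100$, let $D_R(r)$ be the union of
the cells of $\bbL$ whose centres $x$ satisfy $x\cdot n_i\le R+r_i$ for all $i$. Write $|D|$ for
the number of cells of $D$.

We have $Z_D\le C^{|D|}$. We also have $Z_D\ge\prod_jZ_{D_j}$ for subdomains $D_j$ with
disjoint interiors, as one sees by extending height functions with the values $0$ and $1$.
Let $f=\sup_k|\La_k|^{-1}\log Z_{\La_k}$. Packing $D_R(r)$ with translates of a large fixed
$\La_k$ bounds $Z_{D_R(r)}$ from below. Packing $\La_R\setminus D_R(r)$ bounds it from above.
This gives
\[
\varepsilon_R:=R^{-2}\sup_r\big|\log Z_{D_R(r)}-f|D_R(r)|\big|\longrightarrow0 .
\]
Set $\kappa_R=\sqrt{\varepsilon_R}+1/R$ and
\[
\Phi_R(r)=\log Z_{D_R(r)}-f|D_R(r)|-\kappa_R|r|^2 .
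\]
Call a sequence of domains $D_R(r_R)$ \emph{good} if $\Phi_R(r_R)=\sup\Phi_R-o(1)$ as
$R\to\infty$. Comparison with $r=0$ shows that $|r_R|=o(R)$ for such a sequence.

\begin{lemma}\label{lem:good}
The symmetries of $\bbL$ map good sequences to good sequences. If $D$ runs through a good
sequence and a mirror is fixed, then $D^+$ and $D^-$ run through good sequences, and
$Z_{D^+}Z_{D^-}/Z_D^2\to1$.
\end{lemma}

\begin{proof}
The symmetries fixing $0$ only permute the $r_i$. Translation by $\pm z$, with $z$ even,
replaces $r$ by $r\pm t$, where $t_i=z\cdot n_i$. We have
$\Phi_R(r+t)+\Phi_R(r-t)=2\Phi_R(r)-2\kappa_R|t|^2$. Neither term exceeds $\sup\Phi_R$, and
$\kappa_R\to0$, so both translated sequences are good.

We may now assume that the mirror passes through $0$. Then $D^\pm=D_R(r^\pm)$, where $r^\pm$ is
obtained by copying the three parameters on one side of the mirror to the other side. Thus
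$|r^+|^2+|r^-|^2=2|r|^2$ and $|D^+|+|D^-|=2|D|$. It follows that
\[
\Phi_R(r^+)+\Phi_R(r^-)=2\Phi_R(r)+\log\big(Z_{D^+}Z_{D^-}/Z_D^2\big).
\]
The logarithm is non-negative by \eqref{eq:CS}, and the left side is at most $2\sup\Phi_R$.
Both remaining claims follow.
\end{proof}

For a pattern $A$, define
\[
\br A=\sup_{\text{good sequences}}\ \limsup_{R\to\infty}\ Z_D(A)/Z_D .
\]
This is invariant under the symmetries of $\bbL$. It equals $\mu[A]$ when $A$ has no vortices.
By \eqref{eq:CS} and Lemma~\ref{lem:good}, if a mirror separates $A$ from $B$, then
\begin{equation}\label{eq:RP}
\br{AB}^2\le\br{A\,\theta A}\,\br{B\,\theta B},
\end{equation}
provided that both factors on the right are finite.

\subsection{Proof of Theorem~\ref{thm:vortex}}

Write $\br{e,e'}$ for the value of a pair of opposite vortices. Let $g(n)$ be the supremum of
$\br{e,e'}$ over bonds at distance at least $n$. Then $g$ is non-increasing, and \eqref{eq:cov}
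follows from \eqref{eq:two}.

\paragraph{The bound $g(64)\le16$.}
Suppose first that $e$ and $e'$ lie on the same horizontal mirror. Then
$Z_D(e,e')\le\sum_s\psi_+(s)\psi_-(s')$, where $s'$ is $s$ with its entries at $e$ and $e'$
reversed. This is at most $(Z_{D^+}Z_{D^-})^{1/2}$, so $\br{e,e'}\le1$. By \eqref{eq:RP}, the
same bound holds for any two horizontal bonds separated by a vertical mirror.

For a general pair we may assume, by symmetry, that the horizontal distance is at least $64$.
If a vortex lies on a vertical bond, look at the plaquette to its right. One of the two
horizontal slots of that plaquette has the sign opposite to that of the vortex. Exchanging the
two signs moves the vortex to this horizontal bond, and changes the weight by a factor of at
most $\bc$. Doing so for both vortices gives $\br{e,e'}\le(2\bc)^2\le16$.

\paragraph{Proof of \eqref{eq:drop}.}
Let $e,e'$ be at distance at least $64n$. One of the quantities $x_1\pm x_2$ differs by at
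least $64n$ between their midpoints. Apply \eqref{eq:RP} to the corresponding diagonal mirror
closest to halfway. It then suffices to bound $\br{e,e'}$ when \emph{both} coordinates differ
by at least $30n$. By symmetry, we may assume that $0$ is an endpoint of $e$, and that both
coordinates of $e'$ exceed $20n$.

For $z\in B_n$, the boundary of the square $z+[-3n,3n]^2$ surrounds $e$ but not $e'$. The
increments along it therefore sum to $\pm2$. Let $X_1,\dots,X_4$ be the total increments along
its four sides, averaged over $z\in B_n$. One of the events $E_i=\{|X_i|\ge1/2\}$ must occur, so
\[
\br{e,e'}\le\sum_{i=1}^4\br{e,e',E_i}.
\]
Without vortices, $X_i$ is a sum of six differences between averages of $h$ over adjacent
$n\times n$ boxes. Each has second moment $a_n$ under $\mu$, since $n$ is even. Hence
$\mu[E_i]\le144a_n$.

For the top side, take the mirrors $x_2=n$ and $x_1=10n$. For the bottom side, take $x_2=-n$
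and $x_1=10n$. For the other two sides, exchange the coordinates. In each case $e$, $e'$ and
$E_i$ lie in three different quadrants. Write $\hat A$ for the superposition of the four images
of a pattern $A$ under the two reflections. Applying \eqref{eq:RP} to one mirror and then to
the other gives
\[
\br{e,e',E_i}\le\br{\hat e}^{1/4}\,\br{\hat e'}^{1/4}\,\br{\hat E_i}^{1/4}.
\]
Each of $\hat e$ and $\hat e'$ consists of two positive and two negative vortices, at mutual
distances at least $n$. By \eqref{eq:four}, both have value at most $64g(n)^2$. Also
$\br{\hat E_i}\le\mu[E_i]$. Altogether, $\br{e,e'}\le32\,(144a_n)^{1/4}g(n)$. \qed

\section{Logarithmic bounds on the variance}\label{sec:variance}

\subsection{Upper bounds}

We begin with an observation.
\begin{itemize}
\item[$(*)$] If $h=k$ on $\partial D$, and $|h(x)-k|\ge4$ at an even face $x\in D$, then an open
circuit in $D$ of height $k\pm2$ surrounds the $\omega$-cluster of $x$.
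\end{itemize}
Indeed, say that $h(x)\ge k+4$. Consider the union of the cells whose centres have height at
least $k+3$. Each edge of its boundary lies between the odd heights $k+1$ and $k+3$, so it has
height $k+2$ and is open. This boundary contains a circuit around $x$, and the cluster of $x$
cannot meet it.

For $x\in D$ even, let $\Gamma$ be the domain bounded by the outermost circuit of $\omega^-$
which has $x$ strictly inside. If $\Gamma$ exists, $(*)$ shows that $h=\pm2$ on
$\partial\Gamma$. If not, it shows that $|h(x)|\le2$, and we set $V(\Gamma,x)=0$. The Markov
property and the symmetry $h\mapsto-h$ give
\begin{equation}\label{eq:rec}
V(D,x)=\bbE_D\big[\,4\cdot\one_{\{\sigma(x)=-\text{ or $\Gamma$ exists}\}}+V(\Gamma,x)\big].
\end{equation}

\begin{lemma}\label{lem:mono}
If $x\in D\subset D'$, then $V(D,x)\le V(D',x)$.
\end{lemma}

\begin{proof}
We use induction on $|D'|$. As $\Gamma$ is strictly smaller than $D'$, the induction hypothesis
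shows that the integrand of \eqref{eq:rec} for $D'$ is a decreasing function. By
Lemma~\ref{lem:FKG}, conditioning on $\partial D\subset\omega^+$ lowers its expectation.
Ignoring the circuits outside $D$ lowers it further, to $V(D,x)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:domain}]
Take $x=0$ and fix a large box. Let $s_n$ be the maximum of $V(D,0)$ over the domains $D\ni0$ in
this box whose boundary meets $\La_n$. Thus $s_0=0$. Let $n\ge1$ and $m=\lfloor n/2\rfloor$,
and let $D$ be such a domain. We claim that
\[
\bbP_D[\text{a path of $\omega^+$ joins $\partial D$ to }\La_m]\ge c .
\]
We may assume that $\partial D$ avoids $\La_m$, and by \eqref{eq:CBC} we may work under $\nu_N$.
For $n\le100$, open a fixed path. Otherwise, pick a face $z\in\partial D\cap\La_n$ and set
$k=\lfloor n/10\rfloor$. A circuit realizing $\cO_k(z)$ meets $\partial D$, and it meets every
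path from $\La_k(z)$ to $\La_k$. The claim follows from Lemmas~\ref{lem:cross}
and~\ref{lem:FKG}.

If $\Gamma$ exists, its boundary meets $\La_n$. On the event above, it also meets $\La_m$.
So \eqref{eq:rec} gives $s_n\le4+cs_m+(1-c)s_n$, that is, $s_n\le s_m+4/c$. Hence
$s_n\le C\log(2n)$, uniformly in the large box.
\end{proof}

The next lemma carries both bounds from domains to the torus and to the plane.

\begin{lemma}\label{lem:compare}
Let $x,y$ be even with $d(x,y)=2k>0$. Under $\mu$, and under $\Pbal$ for $N\ge1000$,
\[
c\,w_{\lceil k/100\rceil}\le\bbE[(h(x)-h(y))^2]\le C(1+w_{3k}).
\]
\end{lemma}

\begin{proof}
For $\mu$, it suffices to treat $\bbP_D$ with $D$ large. In both settings, the events
$\cO_m(x)$ used below have probability at least $c$, by Lemma~\ref{lem:cross} and
\eqref{eq:CBC}. When $\cO_m(x)$ occurs, we condition on the outermost circuit realizing it and
on everything outside that circuit.

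Take $m=\lceil k/100\rceil$. Then $y$ is not strictly inside the circuit. By
Lemma~\ref{lem:mono}, the conditional variance of $h(x)-h(y)$ is at least $w_m$. This gives the
lower bound.

For the upper bound on the torus, the triangle inequality in $L^2$ lets us assume that
$k\le N/100$. Take $m=k$. The enclosed domain contains $x$ and $y$, and lies in
$\La_{3k}(x)\cap\La_{3k}(y)$. The conditional second moment of $h(x)-h(y)$ is thus at most
$4w_{3k}$. Hence $(h(x)-h(y))^2\le8w_{3k}$ with probability at least $c/2$, and
Lemma~\ref{lem:logconcave} applies.
\end{proof}

\subsection{The variance is unbounded}\label{sec:unbounded}

\begin{proposition}[\cite{GL}]\label{prop:unbounded}
The sequence $(w_n)$ is unbounded.
\end{proposition}

\begin{proof}
Suppose that $w_n$ increases to a finite limit $w$.

\emph{Step 1: the heights converge.}
Let $H_n$ be the event that a circuit of $\omega^-$ encloses $\La_n$. By \eqref{eq:rec} and
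Lemma~\ref{lem:mono}, $w\ge(4+w_n)\bbP_D[H_n]$ for all $D$. Hence
$\mu[\bigcap_nH_n]\le w/(4+w)<1$. By ergodicity $\mu[H_n]\to0$, and $\bbP_D[H_n]\le\mu[H_n]$
by \eqref{eq:CBC}. When $H_n$ fails, $(*)$ shows that all circuits of $\omega^+$ enclosing
$\La_n$ have the same height.

We may therefore normalize $h$ under $\mu$ so that all large circuits of $\omega^+$ around $0$
have height $0$. This $h$ is the local limit in law of $h$ under $\bbP_D$. It is ergodic,
square-integrable and positively associated. Its law is invariant under $h\mapsto-h$ and under
the symmetries of $\bbL$.

\emph{Step 2: there are positive cycles.}
Join two odd faces if they differ by $(\pm1,\pm1)$ or $(\pm2,0)$. This defines a triangular
lattice $T$, on which the sign of $h$ is a site percolation. We claim that it has no infinite
cluster. Otherwise both signs percolate almost surely.

Every box is enclosed by an open circuit of height $0$. Given this circuit and its exterior,
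with positive probability all the odd faces inside have any one prescribed sign. This is the
local modification needed in the Burton--Keane argument \cite{BK}, so each sign has exactly one
infinite cluster.

We now use Zhang's argument. Take a large $\ell^1$ ball of even radius centred at an odd face.
The horizontal and vertical reflections through its centre preserve $T$ and permute its four
sides transitively. By the square-root trick, for each side and each sign, an infinite path of
that sign leaves that side and stays outside the ball with probability greater than $3/4$.
With positive probability there are thus four such paths with alternating signs. By planarity,
this contradicts uniqueness.

Consequently, every finite set is almost surely surrounded by a cycle of $T$ on which $h\ge1$.

\emph{Step 3: such a cycle raises the mean height.}
Condition on the outermost such cycle in $\La_n$ surrounding both $0$ and $(-1,0)$, if there is
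one. Let $I$ be the set of faces strictly inside it, and condition also on $h$ outside $I$.
Let $\xi$ equal $0$ on even faces and $1$ on odd faces. Let $Q_I$ be the measure proportional
to $W$ on the set $\cA_I$ of height functions equal to $\xi$ outside $I$.

A face outside $I$ which shares a plaquette with a face of $I$ is either a vertex of the cycle
or an even face adjacent to one. So $h\ge\xi$ on these faces. By \eqref{eq:Holley}, the
conditional law of $h$ in $I$ dominates $Q_I$.

If an odd face lies in $I$, so do its left and right neighbours. Every maximal horizontal run
of $I$ therefore begins and ends with an even face. Let $I'=I+(1,0)$. A face of
$I\setminus I'$ is even and has a neighbour outside $I$, so every $h\in\cA_I$ satisfies
$h\ge\xi$ there. A face of $I'\setminus I$ is odd and has a neighbour outside $I'$, so every
$h'\in\cA_{I'}$ satisfies $h'\le\xi$ there. Thus $h\vee h'\in\cA_I$ and
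$h\wedge h'\in\cA_{I'}$, and $Q_I$ dominates $Q_{I'}$ by \eqref{eq:Holley}.

But $Q_{I'}$ is the image of $Q_I$ under $h\mapsto1-h(\,\cdot-(1,0))$. Hence
$Q_I[h(0)+h(-1,0)]\ge1$. Letting $n\to\infty$, we obtain $\mu[h(0)+h(-1,0)]\ge1$. This
contradicts the symmetry $h\mapsto-h$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:domain}]
Let $u_k=\mu[(h(2k,0)-h(0))^2]$ and $U_n=1+\max_{k\le n}u_k$. By Lemma~\ref{lem:compare}, the
upper bound and Proposition~\ref{prop:unbounded}, the sequence $(U_n)$ is unbounded and
\begin{equation}\label{eq:U}
U_n\le C(1+w_{3n})\le C\log(2n).
\end{equation}

\emph{Small variance makes $g$ small.}
Let $b_n$ be the $\mu$-expectation of the average of $(h-\bar h(B_n))^2$ over $B_n$. Joining two
faces by a horizontal and a vertical segment shows that $b_n\le CU_n$. For even $n$, splitting
$B_{2n}$ into four boxes shows that $b_{2n}\ge b_n+a_n/8$. Let $n$ be large, and choose $J$ with
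$64^{J+1}\le n<64^{J+2}$. Then $\sum_{j=1}^Ja_{64^j}\le CU_n$. By \eqref{eq:drop} and the
inequality of arithmetic and geometric means,
\[
g(n)\le16\prod_{j=1}^J\big(Ca_{64^j}^{1/4}\big)\le16\,(CU_n/J)^{J/4}.
\]
So there are constants $\delta>0$ and $n_0$ such that, for $n\ge n_0$,
\begin{equation}\label{eq:small}
U_n\le\delta\log n\quad\Longrightarrow\quad g(n)\le n^{-6}.
\end{equation}

\emph{Small $g$ stops the variance from growing.}
The sequence $Y_j=h(2j+2,0)-h(2j,0)$ is stationary under $\mu$. For $k\ge n$, \eqref{eq:cov}
gives
\[
|u_{k+1}-2u_k+u_{k-1}|=2|\mu[Y_0Y_k]|\le16g(n).
\]
Summing twice, we get $u_{n+m}\ge m(u_{n+1}-u_n)-8m^2g(n)$ for all $m\ge1$.

Suppose that $U_n\le\delta\log n$ for some $n\ge n_0$, and take $m=n^3$. If $n_0$ is large
enough, \eqref{eq:U} and \eqref{eq:small} give $u_{n+1}-u_n\le n^{-2}$, and therefore
\[
U_{n+1}\le U_n+n^{-2}\le\delta\log(n+1).
\]
By induction these inequalities hold for all larger $n$. Then $(U_n)$ is bounded, which is a
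contradiction.

Hence $U_n>\delta\log n$ for all $n\ge n_0$. Since $(w_n)$ is non-decreasing and $w_1\ge c$,
\eqref{eq:U} yields $w_n\ge c\log(2n)$ for all $n\ge1$. Finally, if $d(x,\partial D)=2n$, then
$\La_n(x)\subset D$, and Lemma~\ref{lem:mono} gives $V(D,x)\ge w_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The finitely many tori with $N<1000$ only affect the constants. Indeed, $d(\,\cdot\,,y)$ is a
height function up to an additive constant, so the variance is never zero.

Let $N\ge1000$. For even $x$ and $y$, combine Lemma~\ref{lem:compare} with
Theorem~\ref{thm:domain}. The case of two odd faces follows by translation invariance. If $x$
and $y$ have different parities, let $y'$ be a neighbour of $y$ with $d(x,y')=d(x,y)-1\ge2$.
Since $h(x)-h(y)$ is odd,
\[
\tfrac12|h(x)-h(y')|\le|h(x)-h(y)|\le|h(x)-h(y')|+1 ,
\]
and we are back in the previous case.
\end{proof}

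\appendix
\section{Proof of Lemma~\ref{lem:FKG}}\label{app}

Let $\bc_e=1$ for $e\in\gamma$, and $\bc_e=\bc$ otherwise. Put independent fair signs $\tau$ on
the vertices, and write $\tau_e=\tau_x\tau_y$ for $e=xy$. For a set $F$ of edges, define
\[
M(F)=\bbE\Big[\prod_{e\in F}(\bc_e+\tau_e)\Big].
\]
For $e\notin F$, the ratio $M(F\cup\{e\})/M(F)$ equals $\bc_e$ plus the mean of $\tau_e$ in a
ferromagnetic Ising model on $F$, some of whose couplings may be infinite. By Griffiths'
inequalities, this ratio is at least $1$ and increases with $F$. Thus $M$ is increasing and
log-supermodular.

For a set $S$ of vertices, let $E_S$ be the set of edges with both ends in $S$. We have
$E_{S\cap S'}=E_S\cap E_{S'}$ and $E_{S\cup S'}\supset E_S\cup E_{S'}$. So $S\mapsto M(E_S)$ is
log-supermodular as well.

Now let $S=\{\sigma=+\}$, which must contain the endpoints of $\gamma$. Expanding
$\bc_e+\tau_e=(\bc_e-1)+2\cdot\one_{\tau_e=1}$ shows that the sum of \eqref{eq:nu} over
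$\omega\supset\gamma$ is proportional to $M(E_S)M(E_{S^c})$. Hence $\sigma$ satisfies the FKG
lattice condition, and is positively associated.

Given $\sigma$, the sets $\omega^+$ and $\omega^-$ are independent random-cluster
configurations on $E_S$ and $E_{S^c}$, with $q=2$ and $p=2/(\bc+1)$. The first is conditioned
to contain $\gamma$. Such measures are positively associated and stochastically increasing in
the graph \cite{Gri}. Two increasing functions therefore have non-negative covariance given
$\sigma$, and their conditional expectations increase with $\sigma$. The lemma follows. \qed

\end{document}
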